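\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CL}{\mathsf{CL}}
\newcommand{\SCL}{\mathsf{SearchCL}}
\newcommand{\RSCL}{\mathsf{RestorableSearchCL}}
\newcommand{\PT}{\mathsf{P}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\ZPP}{\mathsf{ZPP}}
\newcommand{\TCo}{\mathsf{TC}^1}
\newcommand{\upd}{\mathsf{UNPRED}}
\newcommand{\PO}{\mathcal{O}_P}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\indeg}{\operatorname{in}}
\newcommand{\outdeg}{\operatorname{out}}
\newcommand{\zo}{\{0,1\}}

\title{Unpredictability Without Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

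\begin{abstract}
The problem $\upd$ asks for a multiset of strings on which none of a given
list of middle-bit predictors does noticeably better than guessing. Agarwala
and Dorfman recently tied it to catalytic logspace by proving
\[
\upd\in\FP \implies \SCL\subseteq\FP \implies \upd^{\TCo}\in\FP .
\]
Both halves of their proof are built on compressing the catalytic tape in
place. We give a shorter proof in which nothing is compressed.

For the first implication, we weight each configuration of a catalytic machine
by the number of walks that end in it, truncated at a polynomial, and read the
predictors directly off these weights. For the second, we give a reversible
walk that flips one bit of the tape at a time until the tape is a solution.
The only result we import is $\TCo\subseteq\CL$, which is used to evaluate the
input circuits.
\end{abstract}

\section{Introduction}

A middle-bit predictor is shown a string with one fixed position hidden, and
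has to guess the hidden bit. In the problem $\upd$, introduced by Agarwala and
Dorfman~\cite{AD26}, we are given $m$ such predictors and a parameter
$\epsilon>0$. We must find a multiset of strings such that every predictor is
correct on less than a $1/2+\epsilon$ fraction of them. Random strings do the
job, so the question is how to find them deterministically. The main theorem
of~\cite{AD26} says that this question nearly coincides with a basic open
question about catalytic computation. This paper gives a simpler proof of that
theorem.

\subsection{Catalytic Computation}

A catalytic logspace machine has a logarithmic work tape and a catalytic tape
of polynomial length. The catalytic tape starts with arbitrary contents, which
must be back in place when the machine halts. The languages and the search
problems solved by these machines form the classes $\CL$ and $\SCL$. The model
is due to Buhrman, Cleve, Kouck\'y, Loff, and Speelman, who proved the
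following bounds.

\begin{theorem}[\cite{BCKLS14}]\label{thm:bckls}
Logspace-uniform $\TCo\subseteq\CL\subseteq\ZPP$.
\end{theorem}

The upper bound holds because a catalytic machine is fast on most initial
tapes. Finding one such tape deterministically would give $\SCL\subseteq\FP$
and hence $\CL\subseteq\PT$, and both inclusions are open.

\subsection{Our Results}

We reprove Theorem~1.3, Corollary~1.4, and Theorem~1.5 of~\cite{AD26}. The
first concerns $\upd^{\PO}$, in which the predictors are available only
through an oracle $\PO$.

\begin{theorem}[Theorem~\ref{thm:algo}]\label{intro:algo}
$\upd^{\PO}\in\SCL^{\PO}$.
\end{theorem}

When the predictors are threshold circuits of logarithmic depth, the machine
can answer its own queries.

\begin{corollary}[Corollary~\ref{cor:tc}]\label{intro:tc}
$\upd^{\TCo}\in\SCL$.
\end{corollary}

As in~\cite{AD26}, both algorithms are restorable, and both output at most
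$\log(8m)/\epsilon^2$ strings. The third statement goes in the opposite
direction.

\begin{theorem}[Theorem~\ref{thm:reduction}]\label{intro:reduction}
$\SCL\le_{\PT}\upd$.
\end{theorem}

Theorem~\ref{intro:reduction} and Corollary~\ref{intro:tc} are, respectively,
the two implications of the main theorem:
\[
\upd\in\FP \implies \SCL\subseteq\FP \implies \upd^{\TCo}\in\FP .
\]
The remaining results of~\cite{AD26}, such as its oracle lower bounds, have
separate proofs that we do not revisit.

\subsection{Comparison with Past Work}

The only earlier proof that we know of is the one in~\cite{AD26}. We compare
its two halves with ours.
\begin{itemize}
\item \textbf{The algorithm.} The algorithm of~\cite{AD26} follows the
compress-or-random method. It needs an in-place code for sparse strings and an
in-place decoder, which rest on the Chernoff bound and on logspace arithmetic
with binomial coefficients~\cite{HAB02}. It also needs a reserve of freed
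space and a brute-force search. We replace all of this by one recurrence on
$O(\log N)$-bit integers, where $N$ is the input length, and one loop that can
be run backwards. We keep their choice of reading the catalytic tape as the
candidate multiset.

\item \textbf{The reduction.} The reduction of~\cite{AD26} has three stages.
A theorem of Cook, Li, Mertz, and Pyne~\cite{CLMP25} leads from $\SCL$ to
instances of $\mathsf{LossyCoding}$ that have an in-place decompressor. The
runs of this decompressor define an instance of a graph problem,
$\mathsf{WeakExcess}$, which is then reduced to $\upd$. We go from the machine
to $\upd$ in one stage and use neither intermediate problem. We keep their
idea of projecting computation steps onto the hypercube of tape contents and
detecting an imbalance there with predictors. The new ingredient is the weight
function of Definition~\ref{def:weight}, which makes this idea work on the
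original machine.
\end{itemize}

Several other ideas below have earlier sources. Counting configurations to
bound the running time goes back to~\cite{BCKLS14}. Traversing a configuration
graph against its edges is familiar from~\cite{LMT00} and, for catalytic
machines, from~\cite{CLMP25,KMPS25,CGMPS25}. Hart and Nisan~\cite{HN18} use
net flow on the hypercube, and an averaging step like ours, in their study of
correlated equilibria. Replacing a real-valued guess by a family of thresholds
is standard, and appears in~\cite[Section~7.1]{AD26}. Pairing up the edges at
each vertex to turn a degree imbalance into a path is a classical device for
total search problems~\cite{Pap94}, and Cook, Ghentiyala, Mertz, Pyne, and
Sheffield~\cite{CGMPS25} route a tape through the hypercube using a short tag
that plays the role of our counter $q$. Finally, the expression $\Delta$ in
Definition~\ref{def:phi} is, up to scaling, the Stein operator of the binomial
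distribution~\cite{Ehm91}, and Lemma~\ref{lem:phi} is in the spirit of
Chatterjee's approach to concentration~\cite{Cha07}. We use no theorem from
these works except $\TCo\subseteq\CL$.

\subsection{Proof Overview}

Both proofs compare what enters a tape string with what leaves it.

\paragraph{Catalytic Logspace Algorithm for $\upd^{\PO}$.}
View the tape as a list of strings. Whenever a predictor is right about one of
them, we may flip the predicted bit and make it wrong. These moves form a
directed graph on tapes. We give the moves multiplicities such that every
non-solution has more outgoing than incoming edges. Now walk by the following
rule: after entering a vertex by its $q$th incoming edge, leave by its
$(q+1)$st outgoing edge. This walk is reversible, it cannot cycle, and it
cannot get stuck at a non-solution.

\paragraph{Reduction from $\SCL$ to $\upd$.}
Suppose that $K$ configurations share each tape string. Let every
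configuration produce one unit of flow and pass its flow on to its successor,
discarding anything above $K+1$. Because of this cap, the amount at a
configuration can be found by a short backward search. If the run on $\tau$
takes at least $K$ steps, then $K+1$ units reach its last configuration. That
configuration again has tape $\tau$. But the configurations with tape $\tau$
produce only $K$ units, so $\tau$ has positive net inflow from its neighbours
in the hypercube. Predictors that bet on the direction of the flow therefore
win on every slow tape, and so an unpredictable multiset contains a fast one.

\subsection{Organization of the Paper}

Section~\ref{sec:prelims} fixes definitions. Section~\ref{sec:algo} gives the
algorithm and Section~\ref{sec:reduction} gives the reduction; the two can be
read independently. Appendix~\ref{app:uniform}, which the main theorem does
not need, proves a uniform variant that~\cite{AD26} states without proof.

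\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$ and take logarithms in base $2$. For a string
$s$, let $s_{-i}$ be $s$ with bit $i$ deleted, and let $s^{\oplus i}$ be $s$
with bit $i$ flipped. In a directed multigraph, $\indeg(v)$ and $\outdeg(v)$
count edges with multiplicity.

For search problems $A$ and $B$, we write $A\le_{\PT}B$ if there are two
polynomial-time maps as follows. The first turns an instance $x$ of $A$ into
an instance of $B$. The second turns $x$, together with any solution of that
instance, into a solution for $x$. A class reduces to $B$ if each of its
problems does.

\subsection{Predictors and \texorpdfstring{$\upd$}{UNPRED}}

\begin{definition}[Middle-Bit Predictor]
A \emph{middle-bit predictor} over $\zo^n$ at index $i\in[n]$ is a function
$P:\zo^{n-1}\to\zo$. It \emph{succeeds} on $s\in\zo^n$ if $P(s_{-i})=s_i$, and
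\emph{fails} otherwise.
\end{definition}

\begin{definition}[$\upd$~\cite{AD26}]
$\upd$ is the following search problem.
\begin{enumerate}
\item \textbf{Input:} Positive integers $n$ and $r$ in unary, indices
$\ind_1,\dots,\ind_m\in[n]$, and circuits $P_1,\dots,P_m$, where $P_p$ is a
middle-bit predictor over $\zo^n$ at index $\ind_p$. We put $\epsilon=1/r$.
\item \textbf{Output:} A non-empty multiset $S$ of strings in $\zo^n$ such
that each $P_p$ succeeds on fewer than $(1/2+\epsilon)|S|$ of them, counted
with multiplicity.
\end{enumerate}
\end{definition}

Circuits have NOT gates and unbounded fan-in AND, OR, and threshold gates. In
$\upd^{\TCo}$ their depth is at most $d\log N$, where $N$ is the input length
and $d$ is an arbitrary fixed constant.

\subsection{Catalytic Computation}

\begin{definition}[$\SCL$]
A \emph{catalytic logspace machine} has a read-only input $x$, a write-only
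output tape, $O(\log|x|)$ bits of work space, and a binary catalytic tape of
length $\mathrm{poly}(|x|)$. It \emph{solves} a search problem if, for every
$x$ and every initial catalytic tape $\tau$, it halts with a solution for $x$
on the output tape and with $\tau$ on the catalytic tape. The problems solved
in this way form $\SCL$.
\end{definition}

\begin{definition}[$\RSCL$~\cite{AD26}]
A \emph{restorable} machine consists of two procedures that share their tapes,
with the same space bounds as above. From any initial tape $\tau$,
$\mathsf{Compute}$ halts with a solution as a prefix of the catalytic tape.
Started from there, $\mathsf{Restore}$ halts with $\tau$ on the catalytic
tape. The problems solved in this way form $\RSCL$.
\end{definition}

Copying the solution to the output tape between the two procedures shows that
$\RSCL\subseteq\SCL$.

\subsection{Oracle Model}

In $\upd^{\PO}$ the circuits are omitted from the input, and the oracle $\PO$
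answers a query $(p,s)$ with $P_p(s)$. Following~\cite{AD26}, there is no
separate query tape, so a query must be present on the machine's read-write
tapes. In all of our queries, $p$ is on the work tape and $s$ is a block of
the catalytic tape with one cell skipped.

\section{A Catalytic Logspace Algorithm for \texorpdfstring{$\upd$}{UNPRED}}
\label{sec:algo}

In this section we prove Theorem~\ref{intro:algo} and
Corollary~\ref{intro:tc}. Fix an instance, and set
\[
\ell=\lceil\log(4m)\rceil,\qquad k=r^2\ell,\qquad W=mr .
\]
If $r=1$ then any $k$ strings form a solution, so assume that $r\ge2$. We read
the first $kn$ bits of the catalytic tape as a $k\times n$ matrix $S$, whose
rows are our candidate multiset. Let $a_p(S)$ be the number of rows on which
$P_p$ succeeds. Then $S$ is a solution exactly when
$a_p(S)<(1/2+\epsilon)k$ for all $p$.

We want a graph on these matrices in which every non-solution has
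$\outdeg>\indeg$. A predictor that succeeds on $a$ rows offers $a$ flips that
lower its score, and there are $k-a$ such flips that lead into the present
matrix. A predictor with a high score thus contributes a surplus of outgoing
edges, but the other $m-1$ predictors might cancel it. To prevent this, we
repeat each flip $\phi(a)$ times. We let $\phi$ grow as quickly as it can
without any predictor contributing less than $-k$, until it reaches the
cap~$W$.

\subsection{A Graph in Which Non-Solutions Have Spare Outgoing Edges}

\begin{definition}[Multiplicities]\label{def:phi}
Let $\phi(0)=\phi(k+1)=0$, and for $0\le a<k$ let
\[
\phi(a+1)=\min\left\{W,\ 1+\left\lfloor\frac{a\,\phi(a)}{k-a}\right\rfloor\right\}.
\]
For $0\le a\le k$, let $\Delta(a)=a\,\phi(a)-(k-a)\,\phi(a+1)$.
\end{definition}

\begin{lemma}\label{lem:phi}
Let $0\le a\le k$ be an integer. Then $\Delta(a)\ge-k$. If
$a\ge(1/2+\epsilon)k$, then $\Delta(a)\ge2mk$.
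\end{lemma}

\begin{proof}
By definition $(k-a)\phi(a+1)\le(k-a)+a\phi(a)$, which is the first claim.

Now let $a\ge(1/2+\epsilon)k=k/2+r\ell$. We show that $\phi(a)=W$. Put
$b=\lceil k/2\rceil+\lceil r\ell/2\rceil$, so that
$a-b\ge\lfloor r\ell/2\rfloor$.
\begin{enumerate}
\item For $k/2\le j<k$ we have $j/(k-j)\ge1$, and hence
$\phi(j+1)\ge\min\{W,\phi(j)+1\}$. Since $\ell\ge2$ and $W\ge r$, this gives
$\phi(b)\ge r$.
\item For $b\le j<k$ we have $j\ge(1+\epsilon)k/2$, so
$j/(k-j)\ge(1+\epsilon)/(1-\epsilon)\ge(1+\epsilon)^2$. Hence
$\phi(j+1)\ge\min\{W,(1+\epsilon)^2\phi(j)\}$.
\end{enumerate}
Since $2(a-b)\ge r\ell-1\ge r(\ell-1)$ and $(1+\epsilon)^r\ge2$, we obtain
\[
\phi(a)\ \ge\ \min\{W,\ r(1+\epsilon)^{2(a-b)}\}\ \ge\ \min\{W,\ r2^{\ell-1}\}\ =\ W .
\]
Finally, $\phi(a+1)\le W$, so
$\Delta(a)\ge(2a-k)W\ge2\epsilon k\cdot mr=2mk$.
\end{proof}

\begin{definition}[Flip Graph]\label{def:flip}
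The \emph{flip graph} is a directed multigraph on the $k\times n$ binary
matrices, with edge labels in $[m]\times[k]\times[W]$. An edge labelled
$(p,j,t)$ leaves $S$ exactly when
\begin{equation}\label{eq:out}
P_p\text{ succeeds on row $j$ of $S$}\quad\text{and}\quad t\le\phi(a_p(S)).
\end{equation}
This edge leads to the matrix obtained from $S$ by flipping the entry
$(j,\ind_p)$.
\end{definition}

Flipping the entry $(j,\ind_p)$ does not change the guess of $P_p$ on row $j$,
so it exchanges success and failure on that row. Therefore at most one edge
labelled $(p,j,t)$ enters $S$, and there is one exactly when
\begin{equation}\label{eq:in}
P_p\text{ fails on row $j$ of $S$}\quad\text{and}\quad t\le\phi(a_p(S)+1).
\end{equation}

\begin{lemma}\label{lem:surplus}
If $S$ is not a solution, then $\outdeg(S)>\indeg(S)$ in the flip graph.
\end{lemma}

\begin{proof}
Count the labels that satisfy \eqref{eq:out} and \eqref{eq:in}, and apply
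Lemma~\ref{lem:phi}:
\[
\outdeg(S)-\indeg(S)=\sum_{p=1}^m\Delta(a_p(S))\ \ge\ 2mk-(m-1)k\ >\ 0.\qedhere
\]
\end{proof}

\subsection{Walking to a Solution and Back}

\begin{theorem}\label{thm:algo}
$\upd^{\PO}\in\RSCL^{\PO}\subseteq\SCL^{\PO}$. The algorithm outputs
$k\le\log(8m)/\epsilon^2$ strings.
\end{theorem}

\begin{proof}
At each vertex of the flip graph, number the outgoing edges $1,2,\dots$ in
lexicographic order of their labels, and number the incoming edges in the same
way. The machine keeps the current vertex $S$ on the catalytic tape and a
counter $q$, initially $0$, on the work tape.
\begin{itemize}
\item $\mathsf{Compute}$: While $S$ is not a solution, move along outgoing
edge number $q+1$. Then set $q$ to the number of that edge among the incoming
edges of the new vertex.
\item $\mathsf{Restore}$: While $q>0$, move backwards along incoming edge
number $q$. Then set $q$ to one less than the number of that edge among the
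outgoing edges of the new vertex.
\end{itemize}

Throughout $\mathsf{Compute}$ we have $q\le\indeg(S)$. By
Lemma~\ref{lem:surplus}, outgoing edge number $q+1$ therefore exists whenever
it is needed. Let $z_0,z_1,\dots$ be the successive values of the pair
$(S,q)$. One iteration of $\mathsf{Restore}$ takes $z_{i+1}$ to $z_i$, and
$z_0$ is the only pair in the sequence with $q=0$. The pairs are distinct,
because $z_i=z_j$ with $i<j$ would give $z_0=z_{j-i}$ after $i$ backward
steps. There are finitely many pairs, so $\mathsf{Compute}$ halts, and it can
only halt at a solution. Then $\mathsf{Restore}$ retraces the sequence and
stops at $z_0$, which holds the initial tape.

It remains to check the space. The machine finds $a_p(S)$ by querying $P_p$ on
each row, and finds a value of $\phi$ by running the recurrence. It can thus
test \eqref{eq:out}, \eqref{eq:in}, and whether $S$ is a solution. It converts
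between labels and edge numbers by scanning all labels, and it traverses an
edge by flipping one bit. All of this takes a constant number of counters of
$O(\log(mnkW))$ bits, which is logarithmic in the input length.
\end{proof}

\begin{corollary}\label{cor:tc}
$\upd^{\TCo}\in\RSCL\subseteq\SCL$, with the same bound on the output.
\end{corollary}

\begin{proof}
Evaluating a given circuit of depth $d\log N$ on a given string is a problem
in logspace-uniform $\TCo$. Indeed, it suffices to repeat $d\log N$ times a
constant-depth threshold circuit that updates the value of every gate from the
current values of its inputs. By Theorem~\ref{thm:bckls}, this problem is in
$\CL$. In Theorem~\ref{thm:algo}, answer each query by running that catalytic
machine. It only reads the circuit and the row, and it works on a separate
part of the catalytic tape, which it restores.
\end{proof}

\section{\texorpdfstring{$\SCL$ Reduces to $\upd$}{SearchCL Reduces to UNPRED}}
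\label{sec:reduction}

In this section we prove Theorem~\ref{intro:reduction}. Fix a catalytic
logspace machine $M$ that solves a search problem, and fix an input $x$. Let
$c$ be the length of the catalytic tape; by padding, we may assume $c\ge2$.

A \emph{state} consists of the finite control, the contents of the work tape,
and the positions of the input, work, and catalytic heads. We leave out the
output tape, since it does not influence the run. There are
$K=\mathrm{poly}(|x|)$ states, and they can be listed in polynomial time. A
\emph{configuration} is any pair $(\tau,\sigma)$ of a tape $\tau\in\zo^c$ and
a state $\sigma$, whether or not it occurs in a run. We draw an edge $u\to v$
if one step of $M$ takes $u$ to $v$. A configuration has no outgoing edge if
it is halting or if its next step would exceed the space bounds. Every other
configuration has exactly one, and that edge changes at most one bit of the
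tape.

Call $\tau$ \emph{slow} if $M$ takes at least $K$ steps on input $x$ with
initial tape $\tau$. Our goal is to find a tape that is not slow. We first
show that slow tapes have positive net inflow for an efficiently computable
flow, and then turn this flow into predictors.

\subsection{Slow Tapes Have Positive Net Inflow}

\begin{definition}[Weight]\label{def:weight}
For a configuration $v$, let
\[
w(v)=\min\{K+1,\ \text{the number of directed walks that end at }v\}.
\]
The walk with no edges is included, and the number of walks may be infinite.
\end{definition}

\begin{lemma}\label{lem:weight}
The weight $w(v)$ is computable from $x$ and $v$ in polynomial time, and
\begin{equation}\label{eq:weight}
w(v)\ \le\ 1+\sum_{u\to v}w(u).
\end{equation}
\end{lemma}

\begin{proof}
A walk that ends at $v$ is either empty, or a walk to a predecessor $u$
followed by the edge $u\to v$. So \eqref{eq:weight} holds when no predecessor
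has weight $K+1$, and it is trivial when one does.

The walks that end at $v$ form a tree, in which a child is obtained by
prepending an edge. Search this tree until it is exhausted or $K+1$ nodes have
been seen. A predecessor of a given configuration is determined by its state
and by the bit under its catalytic head. The children of a node can therefore
be listed by testing $2K$ candidates.
\end{proof}

\begin{definition}[Flow]\label{def:flow}
For $\tau\in\zo^c$ and $i\in[c]$, let $f_i(\tau)$ be the total weight of the
configurations with tape $\tau$ whose outgoing edge flips bit $i$. The
\emph{net inflow} to $\tau$ in direction $i$ is
\[
g_i(\tau)=f_i(\tau^{\oplus i})-f_i(\tau).
\]
\end{definition}

Each $g_i(\tau)$ is an integer of absolute value at most $B=K(K+1)$, and
$g_i(\tau^{\oplus i})=-g_i(\tau)$. By Lemma~\ref{lem:weight}, it is computable
in polynomial time. The next lemma is the only place where we use that $M$
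restores its tape.

\begin{lemma}\label{lem:inflow}
If $\tau$ is slow, then $\sum_{i=1}^c g_i(\tau)\ge1$.
\end{lemma}

\begin{proof}
Let $V$ be the set of the $K$ configurations with tape $\tau$. Let $f_0(\tau)$
be the total weight of those whose outgoing edge leaves the tape unchanged.
The run on $\tau$ ends in a halting configuration $z$, and $z\in V$ because
$M$ is catalytic. This run has at least $K+1$ suffixes, each of which is a
walk ending at $z$, so $w(z)=K+1$. Since $z$ has no outgoing edge,
\[
\sum_{v\in V}w(v)\ \ge\ (K+1)+f_0(\tau)+\sum_{i=1}^c f_i(\tau).
\]
On the other hand, an edge that ends in $V$ either starts in $V$ and leaves
the tape unchanged, or starts at a tape $\tau^{\oplus i}$ and flips bit $i$.
Summing \eqref{eq:weight} over $v\in V$ thus gives
\[
\sum_{v\in V}w(v)\ \le\ K+f_0(\tau)+\sum_{i=1}^c f_i(\tau^{\oplus i}).
\]
Comparing the two bounds proves the lemma.
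\end{proof}

\subsection{Predictors That Follow the Flow}

A predictor at index $i$ sees an edge of the hypercube and has to pick one of
its endpoints. It should lean towards the endpoint that receives the flow, in
proportion to the amount. We achieve this with one predictor for each possible
threshold.

\begin{definition}[Predictors Corresponding to $M$ and $x$]\label{def:pred}
For $i\in[c]$ and $t\in\{-B+1,\dots,B\}$, let $P_{i,t}$ be the following
predictor over $\zo^c$ at index $i$. Given $s\in\zo^{c-1}$, it inserts a $1$
at position $i$ to obtain $s'\in\zo^c$. It outputs $1$ if $g_i(s')\ge t$, and
$0$ otherwise.
\end{definition}

\begin{lemma}\label{lem:count}
For every $\tau\in\zo^c$ and $i\in[c]$, exactly $B+g_i(\tau)$ of the $2B$
predictors $P_{i,t}$ succeed on $\tau$.
\end{lemma}

\begin{proof}
If $\tau_i=1$, then $s'=\tau$, and $P_{i,t}$ succeeds exactly when
$t\le g_i(\tau)$. If $\tau_i=0$, then $s'=\tau^{\oplus i}$, and $P_{i,t}$
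succeeds exactly when $t>-g_i(\tau)$. Each condition holds for $B+g_i(\tau)$
values of $t$.
\end{proof}

\begin{theorem}\label{thm:reduction}
$\SCL\le_{\PT}\upd$.
\end{theorem}

\begin{proof}
Map $x$ to the instance that consists of the $m=2cB$ predictors $P_{i,t}$,
with $\epsilon=1/m$. The number $m$ is polynomial in $|x|$. A single
polynomial-time algorithm computes $P_{i,t}(s)$ from $(x,i,t,s)$, so circuits
for the predictors can be written down in polynomial time.

Let $S$ be a solution of this instance. By Lemmas~\ref{lem:inflow}
and~\ref{lem:count}, at least $cB+1=(1/2+\epsilon)m$ of the predictors succeed
on any slow tape. If every tape in $S$ were slow, then by averaging some
predictor would succeed on at least $(1/2+\epsilon)|S|$ of them, which is
impossible. So $S$ contains a tape that is not slow. Simulate $M$ on $x$ for
$K$ steps from each tape in $S$, and return the output of the first simulation
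that halts. This is a solution for $x$, because $M$ is correct on every
initial tape.
\end{proof}

\begin{corollary}[Main Theorem of~\cite{AD26}]
$\upd\in\FP\implies\SCL\subseteq\FP\implies\upd^{\TCo}\in\FP$.
\end{corollary}

\begin{proof}
The first implication is Theorem~\ref{thm:reduction}, and the second is
Corollary~\ref{cor:tc}.
\end{proof}

\section{Artificial Intelligence Disclosure}

The proofs and the text of this paper were produced by an AI model. They have
not been refereed or checked by a proof assistant.

\appendix
\section{An Exact Equivalence for Uniform Predictors}\label{app:uniform}

The two ends of the main theorem involve different kinds of predictors.
Appendix~C of~\cite{AD26} announces, without proof, that one uniform version
of $\upd$ serves at both ends. This follows quickly from our construction.

For a language $L$ of pairs, let $\upd^L$ be the version in which predictor
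$P_p$ is specified by a string $y_p$, with $P_p(s)=1$ exactly when
$(y_p,s)\in L$. Call $L$ \emph{decidable in place} if it is decided in
polynomial time and logarithmic work space by a machine that may read $y$, may
read and write $s$, and leaves $s$ unchanged when it halts. (To match the
format of~\cite{AD26}, swap the answer with the first bit of $s$, and swap it
back to restore.)

\begin{theorem}
There is a language $L$, decidable in place, such that $\upd^L\in\SCL$ and
$\SCL\le_{\PT}\upd^L$.
\end{theorem}

\begin{proof}
If $L$ is decidable in place, then each query in Theorem~\ref{thm:algo} can be
answered by running the machine for $L$ on the queried row. Hence
$\upd^L\in\SCL$ for every such $L$.

The configuration graph of Section~\ref{sec:reduction} is determined by a
table $\Pi$ that is computable from $x$ in polynomial time. For each state,
$\Pi$ lists the position of the catalytic head. For each state and scanned
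bit, it lists the bit written and the next state, or says that there is no
edge. Definitions~\ref{def:weight}, \ref{def:flow}, and~\ref{def:pred} make
sense for any table of this form. Let $L$ consist of the well-formed pairs
$((\Pi,i,t),s)$ with $P_{i,t}(s)=1$. The proof of Theorem~\ref{thm:reduction}
then shows that $\SCL\le_{\PT}\upd^L$.

To decide $L$ in place, keep the missing bit of $s$ on the work tape, and
compute the at most $2K$ weights that make up $g_i$ one after another. For
each weight, perform the search of Lemma~\ref{lem:weight} depth first. Store
only the first configuration of the current walk, whose tape is held in place,
together with the length of the walk and the number of nodes seen. A child is
named by a state and a scanned bit, and descending to it changes at most one
cell. Ascending is one step of $\Pi$. The state and scanned bit before that
step name the child just left, so no stack is needed. When the search ends,
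ascend to the root, which restores the tape.
\end{proof}

\end{document}
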